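\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Bi-Lipschitz Images of Semialgebraic Germs]{Ambient Lipschitz Geometry of Bi-Lipschitz Images of Semialgebraic Germs in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

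\begin{abstract}
Let $f$ be an outer bi-Lipschitz map from a semialgebraic germ $X\subset\R^3$ onto an arbitrary closed germ $Y\subset\R^3$. We show that $f$ extends to an ambient bi-Lipschitz map if, and only if, it extends to a Lipschitz homotopy equivalence of the complements. The germ $X$ need not be normally embedded or have an isolated singularity, and neither $Y$ nor $f$ need be definable. For normally embedded surfaces with isolated singularity we deduce a topological criterion for ambient equivalence, which contains the theorem of Birbrair and Medeiros.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lipschitz geometry compares singular sets by means of maps that change distances by a bounded factor. Two germs $X,Y\subset\R^n$ are \emph{outer bi-Lipschitz equivalent} if there is such a homeomorphism $X\to Y$ for the euclidean distance, and \emph{ambient bi-Lipschitz equivalent} if it can be chosen to extend to a bi-Lipschitz homeomorphism of $(\R^n,0)$. A set is \emph{Lipschitz normally embedded} (LNE) if its length metric is equivalent to the euclidean one.

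A basic problem is to find what must be added to outer equivalence in order to obtain ambient equivalence. In large codimension nothing has to be added, by a theorem of Birbrair, Fernandes and Jelonek \cite{BFJ}. For surfaces in $\R^3$ and $\R^4$, even ambient topological equivalence is not enough \cite{BG,BBG}. Birbrair and Gabrielov \cite{BG} conjectured that it is enough for LNE semialgebraic surfaces. Birbrair and Medeiros \cite{BM} proved this in $\R^3$ for isolated singularities, and gave a counterexample with a non-isolated singularity. Birbrair, Denkowski, Medeiros and Sampaio \cite{BDMS} disproved it in $\R^4$ by means of small knots, which they call microknots.

All these results compare two definable sets. Without definability, there are extension theorems in the plane, such as those of Tukia \cite{Tu} for circles and of Ioannidis and Vellis \cite{IV} for trees. In $\R^3$ a bi-Lipschitz image of a sphere can already be wild, as Gehring \cite{Ge} observed.

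The main result of this paper (Theorem \ref{main}) is the following. Let $X\subset\R^3$ be any closed semialgebraic germ, and let $f$ be any outer bi-Lipschitz map from $X$ onto a closed germ $Y\subset\R^3$. \emph{Then $f$ extends to an ambient bi-Lipschitz map if, and only if, $f^{-1}$ has a Lipschitz extension all of whose blow-ups are homotopy equivalences between the complements.} A blow-up is a limit of rescalings about points tending to the origin. The complements in question are aspherical, so the condition involves only their components and fundamental groups. Compared with \cite{BM}, the LNE condition, the isolated singularity and the definability of $Y$ are removed, and the map $f$ is prescribed.

When $X$ is an LNE surface with isolated singularity, the criterion for the equivalence of the two sets becomes topological (Theorem \ref{LNE}). \emph{If the link of $X$ is connected, then an arbitrary closed germ $Y$ is ambient bi-Lipschitz equivalent to $X$ if, and only if, there is an outer equivalence whose blow-ups relate ambient topologically equivalent sets.} A disconnected link requires one more condition, which prevents the components from braiding. For semialgebraic $Y$ we recover the theorem of \cite{BM}, with a different proof. Examples show that none of the conditions can be omitted. We do keep one definability hypothesis, on $X$, and we do not know whether Theorem \ref{main} holds for every closed connected $X$.

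The paper is structured as follows. Section \ref{sec:prel} contains the definitions and the known results that we use. In Section \ref{sec:tech} we introduce systems, which are maps equipped with a left homotopy inverse, and their deformations.

The idea of the proof is to deform a homotopy equivalence into a homeomorphism at each scale separately, and then to join consecutive scales. Section \ref{sec:poly} does the deformation in a neighborhood of $X$ of uncontrolled size. Section \ref{sec:grid} does it on a whole region, for systems close to the identity. Here we cut along a generic cubical grid and apply the methods of Waldhausen \cite{Wa}. The outcome is a stratified form of the approximation theorem of Chapman and Ferry \cite{CF} (see \cite{Ja} for dimension three), with constants depending only on the complexity of $X$. In Section \ref{sec:unif} we make the choices in compact families. The scheme of treating finitely many colors of cubes in turn, using compactness at each stage, is borrowed from Tukia and V\"ais\"al\"a \cite{TV}. Homotopy equivalences that respect strata go back to Quinn \cite{Qu}, and blow-ups of bi-Lipschitz maps were used for tangent cones by Sampaio \cite{Sa}.

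Section \ref{sec:main} proves the main result. Section \ref{sec:LNE} treats LNE surfaces and ends with the counterexamples.

\section*{Notations List}

\begin{itemize}
\item $\delta_X(x)=\dist(x,X)$, and $\N_\zeta(A)=\{\delta_A<\zeta\}$.
\item $\B_r$ is the open ball of radius $r$ about $0\in\R^3$.
\item $a\lesssim b$ means $a\le Cb$ for a constant $C$, and $a\approx b$ means $a\lesssim b\lesssim a$.
\item $H_\beta=\{(w,z)\in\mathbb C\times\R \mid z\ge0,\ |w|=z^\beta\}$ is the standard $\beta$-horn.
\item Blow-up, admissible map: see Definitions \ref{blowup} and \ref{adm}.
\item System, defect, deformation: see Definitions \ref{system} and \ref{deformation}.
\item Compact family, uniform collection: see Definitions \ref{compact} and \ref{uniform}.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Basic Definitions}

Germs are closed and taken at the origin. Closed sets converge if their distance functions converge locally uniformly. We use without mention that Lipschitz maps into $\R^n$ extend to Lipschitz maps of the whole space.

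\begin{definition}\label{blowup}
Let $f:X\to Y$ be an outer bi-Lipschitz map of germs and let $\Psi$ be a Lipschitz extension of $f^{-1}$. Take $x_i\in X$ with $x_i\to0$, and $r_i\to0^+$. Along a subsequence,
$$\frac{X-x_i}{r_i},\qquad \frac{Y-f(x_i)}{r_i},\qquad y\mapsto\frac{\Psi(f(x_i)+r_iy)-x_i}{r_i}$$
converge to $X_\infty$, $Y_\infty$ and $\Psi_\infty:\R^3\to\R^3$. These limits form a \emph{blow-up}.
\end{definition}

\begin{definition}\label{adm}
Let $f:X\to Y$ be a homeomorphism between closed sets. A map $\Psi$ is \emph{admissible} if it equals $f^{-1}$ on $Y$ and sends points outside $Y$ to points outside $X$. In the same way we speak of admissible extensions of $f$, of $\id_X$ and of $\id_Y$. A homotopy is admissible if each of its stages is.

A \emph{Lipschitz equivalence of complements} extending $f$ consists of admissible Lipschitz germs $\Phi,\Psi$ extending $f,f^{-1}$, and of admissible Lipschitz homotopies $k$ from $\id$ to $\Phi\Psi$ and $k'$ from $\id$ to $\Psi\Phi$, such that
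$$\delta_Y(\Phi x)\approx\delta_X(k'_tx)\approx\delta_X(x),\qquad \delta_X(\Psi y)\approx\delta_Y(k_ty)\approx\delta_Y(y).$$
\end{definition}

A semialgebraic set has \emph{complexity} at most $n$ if it is described by at most $n$ polynomials of degree at most $n$.

\subsection{Preliminary Results}

\begin{theorem}\label{semialg}
For every $n$ there is $n'$ with the following properties.
\begin{enumerate}
\item A limit of closed sets of complexity at most $n$ in $\R^3$ is semialgebraic, of complexity at most $n'$.
\item A closed set of complexity at most $n$ is the zero set of a $C^2$ semialgebraic function $u\ge0$ of complexity at most $n'$.
\item A surface of complexity at most $n$ has area at most $n'$ in the unit cube. A subset of that cube of complexity at most $n$ and volume at least $1/2$ contains a cube of side $1/n'$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), see \cite{Br}. For (2), write the set as $\bigcup_i\bigcap_j\{p_{ij}\ge0\}$ \cite[Theorem 2.7.2]{BCR}. The number and degrees of the $p_{ij}$ can be bounded in terms of $n$, since that theorem holds over every real closed field. Take $u=\prod_i\sum_j\max(-p_{ij},0)^3$. Item (3) follows from the Cauchy--Crofton formula and from the bound $O(\rho)$ for the volume of the $\rho$-neighborhood of the frontier \cite{YC}.
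\end{proof}

\begin{theorem}[Nicholson, Bing, Moise]\label{tame}
Let a locally finite polyhedron $P$ of dimension at most $2$ be topologically embedded as a closed subset $Y$ of a $3$-manifold $M$. Suppose that $M\setminus Y$ has free local fundamental groups (is 1-FLG). This means that each local complementary domain at each $y\in Y$ has a stable local fundamental group, free of rank $m-1$, where $m$ is the number of components of the punctured star of $y$ adjacent to the domain. Then the embedding is tame: a subdivision of $P$ is a subcomplex of a triangulation of $M$.
\end{theorem}

\begin{proof}
See \cite{Ni} for local tameness, and \cite{Bi,Mo} for the triangulation.
\end{proof}

\begin{theorem}[Craggs]\label{craggs}
Let $S\subset\R^3$ be a flat square. For every $a>0$ there is $\varepsilon>0$ such that each locally flat embedding $S\to\R^3$ within $\varepsilon$ of the inclusion extends to a homeomorphism of $\R^3$ that moves points by less than $a$ and is the identity outside $\N_a(S)$.
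\end{theorem}

\begin{proof}
See \cite{Cr1,Cr2}.
\end{proof}

\begin{theorem}[Nielsen, Waldhausen]\label{wald}
Let $\psi:M'\to M$ be a map between compact connected orientable manifolds of the same dimension $d\le3$, with nonempty boundaries, irreducible if $d=3$. If $\psi$ is injective on $\pi_1$ and embeds $\partial M'$ in $\partial M$, then it is homotopic relative to $\partial M'$ to a homeomorphism.
\end{theorem}

\begin{proof}
The map has degree $\pm1$, so it is onto on the boundary and on $\pi_1$. For balls use the cone construction. Otherwise see \cite[Theorems 13.1 and 13.6]{He}.
\end{proof}

The quasihyperbolic metric of a proper subdomain $\Omega\subset\R^3$ has length element $|dx|/\dist(x,\partial\Omega)$. A homeomorphism of domains is \emph{solid} if it and its inverse are uniformly continuous for these metrics.

\begin{theorem}[Tukia, V\"ais\"al\"a]\label{TV}
A solid homeomorphism between proper subdomains of $\R^3$ is at bounded quasihyperbolic distance from a homeomorphism that is bi-Lipschitz for the quasihyperbolic metrics.
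\end{theorem}

\begin{proof}
See \cite[Section 7]{TV}.
\end{proof}

\begin{theorem}\label{bourbaki}
A continuous open map from a completely metrizable space onto a compact metric space $\mathcal D$ sends some compact subset onto $\mathcal D$.
\end{theorem}

\begin{proof}
See \cite[Chapter IX, \S2, Proposition 18]{Bo}.
\end{proof}

\section{Technical Lemmas on Systems}\label{sec:tech}

\subsection{Systems and Deformations}

\begin{definition}\label{system}
Let $O\subset\R^3$ be open and bounded. A \emph{system over $O$} is a tuple $D=(X,Y,\Psi,\Phi,k)$. Here $X$ is a closed semialgebraic set with no component of diameter less than $1$, $Y$ is a closed set, and $\Psi,\Phi,k_t$ $(0\le t\le1)$ are continuous maps of $\R^3$. We require that $O'=\Psi^{-1}(O)$ be bounded and that:
\begin{enumerate}
\item[(S1)] $\Psi$ maps $Y\cap O'$ homeomorphically onto $X\cap O$, and $\Psi|_{O'}$, $\Phi|_O$, $k_t|_{O'}$ are admissible for this homeomorphism;
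\item[(S2)] $k$ is a homotopy with $k_0=\id$ and $k_1=\Phi\Psi$ on $O'$;
\item[(S3)] the germ of $\Psi$ at each point of $Y\cap O'$ has a two-sided inverse up to admissible homotopy.
\end{enumerate}
We say that $\Psi$ is a \emph{homeomorphism over} an open set $V\subset O$ if $\Psi^{-1}(V)\to V$ is bijective; it is then a homeomorphism, by invariance of domain. The \emph{defect} is the complement in $O$ of the largest such $V$. The system is \emph{$\varepsilon$-small} if $\Psi$, $\Phi$ and $k_t$ move the points of $O\cup O'$ by less than $\varepsilon$.
\end{definition}

Only the values over $O$ matter, and maps defined there will be extended by cut-off functions without comment.

\begin{definition}\label{deformation}
A \emph{deformation} of $D$ \emph{supported over} a compact set $E\subset O$ is an admissible homotopy $\Psi_t$, with $\Psi_0=\Psi$, all of whose nonconstant tracks $t\mapsto\Psi_t(y)$ lie in $E$. Its \emph{size} is the largest diameter of a track.
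\end{definition}

A deformation produces a new system: we replace $\Psi$ by $\Psi_1$, and $k$ by its concatenation with $\Phi\Psi_t$. The new defect is contained in the union of the old one and $E$.

\begin{lemma}\label{exact}
Let $\Psi$ be a homeomorphism over $U$, and let $\chi:O\to[0,1]$ be continuous and equal to $1$ near $O\setminus U$. Replace $\Phi(x)$ by $k_{\chi(x)}(\Psi^{-1}x)$ for $x\in U$, and $k_t(y)$ by $k_{t\chi(\Psi y)}(y)$. The result is a system. Over $\{\chi=0\}$ the new $\Phi$ is $\Psi^{-1}$ and the new $k$ is stationary. Every new track of $k$ is part of an old one.
\end{lemma}

\begin{proof}
Where $\chi=1$ we have $k_1(\Psi^{-1}x)=\Phi(x)$, so the new $\Phi$ is continuous. Conditions (S1) and (S2) are read off from the formulas.
\end{proof}

\subsection{Perturbation of Systems}

\begin{definition}\label{compact}
Systems over $O$ \emph{converge} if $\delta_X,\delta_Y,\Psi,\Phi,k$ converge locally uniformly. A \emph{compact family} is a compact set of systems in which the complexity of $X$ and the set $O'$ are uniformly bounded.
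\end{definition}

\begin{lemma}\label{perturb}
Let $D^i\to D$ in a compact family.
\begin{enumerate}
\item Every deformation of $D$ supported over $E$ is a limit of deformations of $D^i$ supported over $o(1)$-neighborhoods of $E$.
\item Suppose that $\Psi$ is a homeomorphism over $V$, and use $\Psi$ to identify $\Psi^{-1}(V)$ with $V$. If $V_0$ is open and relatively compact in $V$, then $\Phi^i$ and $k^i$ can be changed so that $D^i$ becomes an $o(1)$-small system over $V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\tau>0$. Let $\chi$ be a continuous function of $\delta_Y$ with values in $[0,1]$, equal to $0$ for $\delta_Y\le\tau$ and to $1$ for $\delta_Y\ge2\tau$.

(1) Put
$$\Psi^i_t(y)=\Psi^i(y)+\Psi_{t\chi(y)}(y)-\Psi(y).$$
For large $i$ this is stationary near $Y^i$. The nonconstant tracks of $\Psi_t$ that start where $\delta_Y\ge\tau$ stay at positive distance from $X$, so $\Psi^i_t$ is admissible for large $i$. Tracks that start where $\delta_Y\le2\tau$ have diameter tending to $0$ with $\tau$. Hence $\Psi^i_t\to\Psi_t$ if we let $\tau\to0$ slowly as $i\to\infty$.

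(2) Now $Y=X$ and $\Psi=\id$ on $V$. Put $\psi=1-\chi$ and
$$\tilde\Phi^i(x)=k_{\psi(x)}(x)+\psi(x)\bigl(\Phi^i(x)-\Phi(x)\bigr).$$
This equals $\Phi^i$ for $\delta_X\le\tau$ and the identity for $\delta_X\ge2\tau$. Join $y$ to $\tilde\Phi^i\Psi^i(y)$ by the path $t\mapsto k^i_{t\psi(y)}(y)$ followed by a straight segment. For $\delta_X(y)\le\tau/2$ and large $i$ the segment is constant. For the other $y$, both of its ends converge uniformly to $k_{\psi(y)}(y)$, which stays at positive distance from $X$. So all these maps are admissible for large $i$. Since $k$ is stationary on $X$, they tend to the identity if $\tau\to0$ slowly.
\end{proof}

\section{Straightening Near a Polyhedron}\label{sec:poly}

In this section we remove the defect near $X$, with no control on the size of the neighborhood obtained.

\begin{proposition}\label{near}
Let $D$ be a system over $O$. Let $K_0\subset X\cap O$ and $K_1\subset O$ be compact, with $K_1$ disjoint from the defect. There is a deformation of arbitrarily small size, supported over an arbitrarily small neighborhood of $K_0$, after which the defect is disjoint from $K_0\cup K_1$.
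\end{proposition}

\begin{proof}
Add to $X$ a compact semialgebraic neighborhood $K$ of $K_1$ disjoint from the defect, and add $\Psi^{-1}(K)$ to $Y$. Condition (S3) still holds, and it is the only homotopy condition used below. It suffices to find an admissible homotopy $\Psi_t$, defined near $Y\cap O'$, from $\Psi$ to an embedding. Indeed, $\Psi_{t\chi(y)}(y)$ is then the required deformation, where $\chi=1$ near $\Psi^{-1}(K_0)$ and $\chi$ has small support.

We may replace $X$ and $Y$ by their frontiers, and afterwards make the homotopy stationary on the interior of $Y$. So assume $\dim X\le2$. By (S3), the local complementary domains at a point of $Y$, with their adjacencies and local fundamental groups, are those at the corresponding point of $X$. The latter are given by the complement of a graph in $\Sp^2$. Thus Theorem \ref{tame} applies, and we can triangulate $O$ and $O'$ so that $X$ and $Y$ are full subcomplexes and $\Psi|_Y$ is a simplicial isomorphism. We give corresponding simplices the same name.

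Take derived subdivisions that agree on $X$ and $Y$. For a simplex $\sigma$ of $X$, let $C(\sigma)\subset O$ and $C'(\sigma)\subset O'$ be the dual cells. They are cones with vertex the barycenter $b_\sigma$, and their unions are neighborhoods of $X$ and $Y$. If the new vertices outside $Y$ are chosen close enough to $Y$, then $\Psi(C'(\sigma))$ lies in the open star $\st(\sigma)$.

By descending induction on $\dim\sigma$ we construct a homeomorphism $h:C'(\sigma)\to C(\sigma)$ and an admissible homotopy from $\Psi$ to $h$ inside $\st(\sigma)$. A point of $\st(\sigma)$ has three barycentric coordinates: a point of the interior of $\sigma$, a radial coordinate in $[0,1)$ and, if the latter is positive, a direction $\nu\in\lk(\sigma)$. A point outside $\sigma$ belongs to $X$ exactly when its direction belongs to the link of $\sigma$ in $X$. The first two coordinates range over convex sets. Homotopies of them can therefore be extended, keeping the radial one positive off $\sigma$, and we only have to deal with $\nu$.

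Let $S=\partial C(\sigma)$, which $\nu$ identifies with $\lk(\sigma)$, and let $S'=\partial C'(\sigma)$. These are spheres of dimension at most $2$. By (S3) at $b_\sigma$, the map $\nu\Psi:S'\setminus Y\to S\setminus X$ is a homotopy equivalence. The cells already treated form regular neighborhoods $A'\subset S'$ of $S'\cap Y$ and $A\subset S$ of $S\cap X$. Extend the homotopy from $A'$ to $S'$, and then push the complement of $A'$ out of $A$ along the collar $A\setminus X$. We obtain a homotopy equivalence
$$\overline{S'\setminus A'}\longrightarrow\overline{S\setminus A}$$
that is a homeomorphism on the boundary. It is homotopic to a homeomorphism relative to the boundary, by Theorem \ref{wald} (or by degree, if $A$ is empty). This defines $h$ and the homotopy on $S'$.

Extend $h$ conically. On $C'(\sigma)\setminus\{b_\sigma\}=S'\times(0,1]$, extend the homotopy of $\nu$ by retracting $(0,1]\times[0,1]$ onto the three sides where it is already given. On $Y$ the direction is constant along the rays of the cone, so the extension is admissible. It is continuous at $b_\sigma$, because the radial coordinate tends to $0$ there.
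\end{proof}

\section{Straightening on a Cubical Grid}\label{sec:grid}

We now remove the whole defect of a small system. It is essential that $\varepsilon$ below depends on $X$ only through its complexity, although $X$ may have arbitrarily thin parts.

\begin{proposition}\label{grid}
For all $n$, $R$ and $\zeta\in(0,1)$ there is $\varepsilon>0$ with the following property. Let $D$ be an $\varepsilon$-small system over $O$, with defect $Z$ and with $X$ of complexity at most $n$. Let $A\subset\B_R$ be compact, with $\N_\zeta(A)\subset O$. Then there is a deformation of size less than $\zeta$, supported over a subset of $\N_\zeta(A)\cap\N_\zeta(Z)$, after which the defect is disjoint from $A$.
\end{proposition}

\begin{proof}
In this proof distances are taken in the maximum norm, and $o(1)$ denotes quantities that tend to $0$ with $\varepsilon$, uniformly for fixed $n,R,\zeta$. Put $s=\zeta/1000$. Everything takes place over the closed $20s$-neighborhood $A^+$ of $A$.

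\smallskip
\textit{Step 1: thickening $X$.} Apply Proposition \ref{near}, with $K_0$ and $K_1$ the parts of $X\cap A^+$ where $\delta_Z\le s$ and $\delta_Z\ge s$. The defect is now disjoint from $X\cap A^+$. By Lemma \ref{exact} we may assume that $\Phi=\Psi^{-1}$ and that $k$ is stationary over a neighborhood $U_0$ of this set.

Let $u$ be as in Theorem \ref{semialg}(2). For small $\tau>0$ put
$$X^+=\{u\le\tau\},\qquad W=\{u\ge\tau\},\qquad W'=\Psi^{-1}(W).$$
We choose $\tau$ so that $u$ has no critical value in $(0,\tau]$ and $X^+\cap A^+\subset U_0$. Then $\partial W$ is a $C^2$ surface of bounded complexity. Every compact component of $X^+$ contains a minimum of $u$, hence a component of $X$. So no component of $X^+$ has diameter less than $1$. The values of $\Phi$ and $k$ over $A^+\setminus U_0$ form a compact set disjoint from $Y$. Decreasing $\tau$, we may therefore assume that, over $A^+$,
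\begin{equation}\label{W}
\Phi(W)\subset W',\qquad k_t(W')\subset W'.
\end{equation}
The remaining deformations are stationary outside $W'$ and take values in $W$. They are thus admissible and preserve \eqref{W}.

\smallskip
\textit{Step 2: the grid.} Consider the cubical grids with vertex sets $a+s\Z^3$, $a\in[0,s]^3$. For almost every $a$, the surface $\partial W\cap\B_{R+1}$ misses the vertices and is transversal to the lines and planes of the grid. The points of $\partial W$ where the slope over a given coordinate plane exceeds $L$ project to a set of area $O(1/L)$. So, for a fixed large $L$ and for a set of $a$ of at least half the volume, all crossings with the lines also have slope at most $L$. By Theorem \ref{semialg}(3), there are $m\in(0,s/10)$, depending only on $n,R,s$, and a grid all of whose translates by at most $2m$ have these properties. We fix this grid.

By transversality and a partition of unity there are vector fields $v_1,v_2,v_3$, tangent to $\partial W$, such that $dx_i(v_j)=\delta_{ij}$ wherever $x_i$ is within $m$ of a coordinate of the grid. Put $w=m/100$ and $b=w/10$.

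We treat in turn the vertices, edges, faces and cubes of the complex formed by the cubes that meet $A$. A cell is skipped if the defect already misses the region where we want a homeomorphism. Each stage is then supported within $2s$ of the current defect, and the bounds on size and support follow.

\smallskip
\textit{Step 3: vertices.} The cube of radius $m$ about a vertex lies in $X^+$ or in the interior of $W$. In the second case, deform $\Psi$ linearly to the identity on the cube of radius $0.7m$, with a cut-off at $0.8m$. Then $\Psi$ is a homeomorphism over the cube of radius $m/2$.

\smallskip
\textit{Step 4: edges.} Use coordinates $(x,z)\in\R^2\times\R$ in which the edge lies in $\{x=0\}$. Over $|x|\le10w$, the part of $\partial W$ along the edge consists of boundedly many disjoint graphs of uniformly Lipschitz functions. Add the two horizontal squares that cross the edge at distance $m/4$ from its ends. We obtain \emph{sheets} $z=\varphi_l(x)$, with $\varphi_0<\dots<\varphi_p$, all disjoint from the defect.

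\begin{claim}
There is a homeomorphism $g$ of $\R^3$, $o(1)$-close to the identity, that equals $\Psi^{-1}$ on all the sheets over $|x|\le5w$.
\end{claim}

\begin{proof}
Extend the $\varphi_l$ to Lipschitz functions on $\R^2$. After the shear $(x,z)\mapsto(x,z-\varphi_l(x))$, Theorem \ref{craggs} applies to each single sheet, with uniform constants. This settles $\varphi_0$.

Suppose that $g$ has been found for $\varphi_0,\dots,\varphi_l$ over some square, and replace $\Psi$ by $\Psi g$. These sheets are now fixed and are their own preimages. Being close to the identity, $\Psi$ preserves each side of each of them, over a slightly smaller square. Hence the embedding $e=\Psi^{-1}$ of the next sheet has its image above $\varphi_l$.

Extend $e$ by Theorem \ref{craggs} to an $o(1)$-small homeomorphism $g'$ supported in $\{z>\varphi_l-a\}$, where $a=o(1)$. Let $c:\{z\ge\varphi_l\}\to\{z\ge\varphi_l-a\}$ be a homeomorphism that moves points vertically by at most $a$ and fixes the next sheet and its image under $e$. Then $c^{-1}g'c$, extended by the identity below $\varphi_l$, extends $e$ and fixes the previous sheets. The number of sheets is bounded, so the claim follows by induction.
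\end{proof}

The map $\Psi g$ fixes the sheets and preserves the layers between them. In each layer contained in $W$, use the coordinates $x$ and $(z-\varphi_l)/(\varphi_{l+1}-\varphi_l)$. Deform $\Psi g$ linearly to the identity for $|x|\le3w$, with a cut-off at $4w$. The tracks have diameter $o(1)$, since the $\varphi_l$ are uniformly Lipschitz.

Now $\Psi$ is a homeomorphism over the $2w$-neighborhood of the $1$-skeleton, and the system is still $o(1)$-small. By Lemma \ref{exact}, we may assume that $\Phi=\Psi^{-1}$ and that $k$ is stationary over the $3w/2$-neighborhood. We denote the present map $\Psi$ by $\Psi^\circ$.

\smallskip
\textit{Step 5: faces.} Let the face lie in $\{z=0\}$. Remove from it a rim of width $w$, obtaining a square $T$, and put $P=T\times[-2b,2b]$. The boxes $P$ of different faces are disjoint. The flow of the field $v_j$ normal to the face gives a product structure
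$$W\cap P=F\times[-2b,2b],$$
where $F=W\cap T$ is a compact planar surface. Let
$$M=\{y \mid |z(y)|<b,\ \Psi(y)\in W\cap P\}.$$
This is a $3$-manifold, and $\Psi$ is an embedding near its boundary. We give $M$ a PL structure in which this embedding is PL.

The manifold $M$ is irreducible. Indeed, a sphere in its interior bounds a ball in $\R^3$, contained in the convex hull of the sphere. Every point of $\partial M$ can be joined to a point outside this hull without entering the interior of $M$, either through $\Psi^{-1}(X^+)$ or along the preimage of the side of $P$. So the ball misses $\partial M$ and lies in $M$.

We also have the following property:
\begin{enumerate}
\item[$(*)$] a loop $\alpha\subset M\cap\{|z|<b/2\}$ is null-homotopic in $M$ if $\Psi\alpha$ is null-homotopic in $W\cap P$.
\end{enumerate}
To see this, contract $\Psi\alpha$ in $F\times[-2b/3,2b/3]$. The map $\Phi$ sends this set into $M$, and $k$ joins $\alpha$ to $\Phi\Psi\alpha$ in $M$. Here we use \eqref{W}, the smallness of the system, and the fact that $\Phi$ is the exact inverse and $k$ is stationary near the side of $P$.

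Make $\Psi$ transversal to $F$ by a small homotopy, so that $S_0=\Psi^{-1}(F)$ is a compact two-sided surface in $M\cap\{|z|<b/2\}$. The components of $F$ are aspherical and $M$ is irreducible. So the usual surgery \cite[proof of Lemma 6.5]{He} changes $\Psi$, by homotopies in $W\cap P$ with compact support in the interior of $M$, until $S=\Psi^{-1}(F)$ is incompressible in $M$ and has no spheres. The surface $S$ is obtained from $S_0$ by finitely many compressions and deletions of spheres.

We have no control on the position of $S$ in $M$. However, a loop on a compressed surface can be pushed off the two new discs. Hence every loop of $S$ is homotopic in $M$ to a loop of $S_0$. If its image is null-homotopic in $F$, then by $(*)$ it is null-homotopic in $M$, and therefore in $S$. Thus $S\to F$ is injective on $\pi_1$ of each component.

Since $F$ has free fundamental groups, $S$ has no closed component. The map $\partial S\to\partial F$ is a homeomorphism, so by Theorem \ref{wald} the map $S\to F$ is homotopic to a homeomorphism relative to the boundary. A last homotopy in a collar of $S$ makes $\Psi$ a homeomorphism over a neighborhood of $F$. After all faces are treated, the defect misses the $2$-skeleton and $X^+$.

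\smallskip
\textit{Step 6: cubes.} Let $C$ be a cube of the complex, $C_\rho$ its closed $\rho$-neighborhood, $Q=W\cap C$ and $Q'=\Psi^{-1}(Q)$. These are compact $3$-manifolds, and $\Psi:\partial Q'\to\partial Q$ is a homeomorphism. The set $Q'$ lies inside the embedded sphere $\Psi^{-1}(\partial C)$, and every component of $X^+\cap C$ meets $\partial C$. So every boundary point of $Q$ or $Q'$ can be joined to infinity without entering the interior. As before, both manifolds are irreducible.

The fields $v_j$ give a retraction $\pi$ of $W\cap(C_{3b}\setminus\operatorname{int}C)$ onto $W\cap\partial C$. Hence $Q'$ is a retract of $\Psi^{-1}(W\cap C_{3b})$, by the map equal to $\Psi^{-1}\pi\Psi$ outside $Q'$.

Let $\alpha$ be a loop in $Q'$ with $\Psi\alpha$ null-homotopic in $Q$. Every box $P$ that meets $C_{3b}$ lies in $C_{2b}$. Therefore $\Psi^\circ\alpha$ is null-homotopic in $W\cap C_{2b}$. Applying the maps $\Phi$ and $k$ of Step 4, we contract $\alpha$ in
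$$(\Psi^\circ)^{-1}(W\cap C_{3b})=\Psi^{-1}(W\cap C_{3b}),$$
and hence in $Q'$. By Theorem \ref{wald}, $\Psi:Q'\to Q$ is homotopic to a homeomorphism relative to the boundary. After these homotopies $\Psi$ is bijective over the union of the cubes, which is a neighborhood of $A$.
\end{proof}

\section{Uniform Straightening}\label{sec:unif}

The deformations obtained so far come with no modulus of continuity. We show that they can be chosen in compact sets.

\begin{proposition}\label{select}
Let $\mathcal D$ be a compact family over $O$, and let $\eta_0,\zeta>0$. Let $a_D,e_D:\R^3\to\R$ be continuous functions depending continuously on $D\in\mathcal D$, such that $\{a_D\le\eta_0\}\cup\{e_D\le0\}$ lies in a fixed compact subset of $O$. Suppose that for each $D$:
\begin{enumerate}
\item $\Psi$ is a homeomorphism over $\{a_D<\eta_0,\ e_D>-\eta_0\}$;
\item some deformation of size less than $\zeta$, supported over a subset of $\{e_D<0\}$, makes the defect disjoint from $\{a_D\le0\}$.
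\end{enumerate}
Then there are $\eta>0$ and a compact set of pairs $(D,\Psi_t)$ in which every $D\in\mathcal D$ occurs. In each pair, $\Psi_t$ is a deformation of $D$ of size less than $\zeta$, supported over $\{e_D\le0\}$, and $\Psi_1$ is a homeomorphism over $\{a_D<\eta\}$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of triples $(D,\eta,\Psi_t)$, where $0<\eta<\eta_0$ and $\Psi_t$ is a deformation of size less than $\zeta$, supported over $\{e_D\le-\eta\}$, with $\Psi_1$ a homeomorphism over $\{a_D<\eta\}$. By (2), $\mathcal S$ projects onto $\mathcal D$.

The set $\mathcal S$ is a $G_\delta$ in $\mathcal D\times(0,\eta_0)\times C([0,1]\times\R^3,\R^3)$. Indeed, the conditions on $\Psi_0$, on the support, of being stationary on $Y$ and of surjectivity are closed, and the condition on the size is open. What remains is the following sequence of open conditions, for $l\ge1$:
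\begin{itemize}
\item $\Psi_t(y)\notin X$ whenever $\delta_Y(y)\ge1/l$ and $e_D(\Psi y)\le0$;
\item $\Psi_1(y)\ne\Psi_1(y')$ whenever $\|y-y'\|\ge1/l$ and $a_D(\Psi_1y)\le\eta-1/l$.
\end{itemize}
So $\mathcal S$ is completely metrizable. By Theorem \ref{bourbaki}, it suffices to prove that its projection to $\mathcal D$ is open.

Let $(D,\eta,\Psi_t)\in\mathcal S$ and $D^i\to D$. Lemma \ref{perturb}(1) gives deformations $\Psi^i_t\to\Psi_t$. By (1), the defect of $\Psi^i_1$ in $\{a_D<\eta\}$ lies in $\{e_D\le-\eta+o(1)\}$. Fix $\eta'<\eta$ and put $A=\{a_D\le\eta'\}$. By Lemma \ref{perturb}(2), the deformed systems are $o(1)$-small over a neighborhood of $A$, once the source is identified with the target by $\Psi_1$. Proposition \ref{grid} removes their defect from $A$ by deformations of size $o(1)$, supported over $\{e_D\le-\eta+o(1)\}$. Append these to $\Psi^i_t$ during a time interval of length $o(1)$, and let $\eta'\to\eta$ slowly. We obtain elements of $\mathcal S$ over $D^i$ that converge to $(D,\eta,\Psi_t)$.
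\end{proof}

\begin{definition}\label{uniform}
A \emph{marking} of a system over $O$ is a finite set of unit cubes of the integer lattice that meet $X$ and whose $10$-neighborhoods lie in $O$. We write $\Sigma$ for their union. To \emph{center} the system at a marked cube is to translate that cube to $[0,1]^3$, to translate the source by a vector chosen for this cube (the same vector, for small systems), and to restrict over $(-5,5)^3$.

A collection of marked systems is \emph{uniform} if all the centered systems lie in one compact family. Deformations of them are \emph{uniform} if every sequence of centered deformations has a subsequence that converges to a homotopy admissible for the limit system. A property holds \emph{uniformly} if it also holds for all these limits.
\end{definition}

\begin{proposition}\label{global}
Consider a uniform collection of marked systems, of complexity uniformly at most $n$.
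\begin{enumerate}
\item There are $\eta>0$ and uniform deformations of size less than $1$, supported over subsets of $\N_1(\Sigma)$, after which $\Psi$ is uniformly a homeomorphism over $\{\delta_X<\eta\}\cap\N_{1/50}(\Sigma)$.
\item Let $0<\kappa\le1/1000$. There is $\varepsilon>0$, depending only on $n$ and $\kappa$, with the following property. Suppose that the systems are uniformly $\varepsilon$-small, with defects uniformly in $\{\delta_X\le\kappa/40\}$. Then there are uniform deformations of size less than $1$, supported over subsets of $\{\delta_X\le\kappa/4\}$, after which $\Psi$ is uniformly a homeomorphism over $\N_{1/50}(\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Color the cubes with $8$ colors, according to the parities of their coordinates. Let $\Sigma_j$ be the union of the marked cubes of the first $j$ colors, and put $\mu_j=(10-j)/100$. In round $j$ we make $\Psi$ uniformly a homeomorphism over $\N_{\mu_j}(\Sigma_j)$, intersected in case (1) with some $\{\delta_X<\eta_j\}$.

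Let $Q$ be a marked cube of color $j$, and let $C_Q$ be the union of $Q$ and the cubes of $\Sigma_{j-1}$ that touch it. There are finitely many possible patterns $C_Q$. For each of them we apply Proposition \ref{select} to the closure of the set of systems centered at such cubes. In case (1) we take
$$a_D=\max(\delta_X,\ \delta_{C_Q}-\mu_j),\qquad e_D=\delta_Q-\tfrac14,$$
and in case (2) we take
$$a_D=\delta_{C_Q}-\mu_j,\qquad e_D=\max\bigl(\delta_Q-\tfrac14,\ \delta_X-(j+1)\kappa/40\bigr).$$
The first hypothesis of that proposition holds for small $\eta_0$ by the previous rounds. In case (2) we also use that the current defect lies in $\{\delta_X\le j\kappa/40\}$.

In case (1), the second hypothesis is Proposition \ref{near}, with $K_0=X\cap\{\delta_Q\le\mu_j\}$ and with $K_1$ the corresponding set for the other cubes of $C_Q$. In case (2) it is Proposition \ref{grid}, with $A=\{a_D\le0\}$ and $\zeta=\zeta_j<\kappa/100$. Indeed, the defect misses $\N_{\mu_{j-1}}(\Sigma_{j-1})$, so the resulting support lies in $\{e_D<0\}$. A deformation of size $\zeta_j$ turns an $\varepsilon'$-small system into a $(2\varepsilon'+\zeta_j)$-small one. We can therefore choose $\zeta_8,\zeta_7,\dots,\zeta_1$ and finally $\varepsilon$, in this order and in terms of $n$ and $\kappa$ only, so that Proposition \ref{grid} applies in every round.

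The supports for different cubes of color $j$ are disjoint, and we perform all these deformations at once. A centered new system is obtained from an old one by boundedly many deformations taken from compact sets. So the new collection is uniform, and the conclusion of the round holds for its limits. After eight rounds the proof is complete.
\end{proof}

\section{Extension of Outer Bi-Lipschitz Maps}\label{sec:main}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $X\subset\R^3$ be a closed semialgebraic germ, $Y\subset\R^3$ any closed germ, and $f:X\to Y$ an outer bi-Lipschitz map. The following are equivalent.
\begin{enumerate}
\item[(a)] $f$ extends to a bi-Lipschitz homeomorphism of $(\R^3,0)$.
\item[(b)] $f$ extends to a Lipschitz equivalence of complements.
\item[(c)] $f^{-1}$ has a Lipschitz extension $\Psi$ such that every blow-up $\Psi_\infty$ restricts to a homotopy equivalence $\R^3\setminus Y_\infty\to\R^3\setminus X_\infty$.
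\end{enumerate}
\end{theorem}

The case $X=\{0\}$ is trivial, and we exclude it. We take a compact connected representative of $X$. Then $X_\infty$ and $Y_\infty$ have no bounded components. By the sphere theorem their complementary domains are aspherical, so (c) is a condition on $\pi_0$ and $\pi_1$. Blow-ups of a bi-Lipschitz homeomorphism are homeomorphisms, so (a) implies (c).

\begin{proposition}
Condition (c) implies condition (b).
\end{proposition}

\begin{proof}
We have $\delta_X(\Psi y)\approx\delta_Y(y)$ near $0$. Otherwise a blow-up at the scales $\delta_Y(y_i)$ would send a point outside $Y_\infty$ into $X_\infty$.

Let $C$ be a standard simplex or prism. Given $p\in X$ and $r>0$, call a map on a polyhedron \emph{$L$-controlled} if it is $Lr$-Lipschitz and takes values in $\{\|x-p\|\le Lr,\ \delta_X\ge r/L\}$, or in the analogous set for $f(p)$ and $Y$. We claim that for each $L$ there is $L'$ such that, for small $\|p\|$ and $r$, the following holds:

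\smallskip
\noindent\emph{Given $L$-controlled maps $\alpha:C\to\R^3\setminus X$ and $\beta:\partial C\to\R^3\setminus Y$, and an $L$-controlled homotopy $\gamma$ from $\alpha|_{\partial C}$ to $\Psi\beta$, both $\beta$ and $\gamma$ have $L'$-controlled extensions over $C$, with $\gamma$ joining $\alpha$ to $\Psi\beta$.}
\smallskip

If not, take counterexamples with $L'\to\infty$, $p\to0$ and $r\to0$, and pass to a blow-up in which the data converge. The limit problem has a solution by (c), and we may take it Lipschitz. The differences between the $i$-th data and the limit data tend to $0$ and have bounded Lipschitz constants. Extend them with the same properties and add them to the limit solution, first for $\beta$ and then for $\gamma$. This solves the $i$-th problem with a fixed $L'$, a contradiction.

Subdividing the Whitney cubes, triangulate $\R^3\setminus X$ by simplices of bounded shape and of diameter comparable to $\delta_X$. Apply the claim skeleton by skeleton, with $\alpha$ the inclusion. This gives $\Phi$ and $k'$ near $0$. Next triangulate $\R^3\setminus Y$ in the same way, and apply the claim to the prisms $\sigma\times[0,1]$. We take $\alpha(y,t)=k'_t(\Psi y)$, with $\beta=\id$ at $t=0$ and $\beta=\Phi\Psi$ at $t=1$, and with $\gamma$ constant on these two faces. The resulting $\beta$ is $k$.

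By the control, these maps satisfy the estimates of Definition \ref{adm} and extend continuously to $X$ and $Y$, by $f$ or by the identity. They are Lipschitz there and uniformly locally Lipschitz elsewhere, hence Lipschitz.
\end{proof}

\begin{proposition}
Condition (b) implies condition (a).
\end{proposition}

\begin{proof}
\textit{Step 1: one scale.} For $p\in X$ and $y$ near $0$ we have
\begin{equation}\label{proper}
\|y-f(p)\|\lesssim\|\Psi(y)-p\|.
\end{equation}
Indeed, $\delta_Y(y)\lesssim\|\Psi(y)-p\|$, and we can compare $y$ with a nearest point of $Y$. Extend $\Psi$ homogeneously outside a small ball, and fix a much smaller ball $\B_{4\rho}$.

For small $r$, rescaling by $1/r$ gives a system over $\B_{4\rho/r}$. Mark the cubes that meet the rescaled $X\cap\B_{2\rho}$, and center the source at the image under $\Phi$ of a point of the cube. This collection is uniform. The maps are uniformly Lipschitz, \eqref{proper} bounds $O'$, and Theorem \ref{semialg}(1) bounds the complexity of the limits. The estimates of Definition \ref{adm} pass to the limits and give (S1) and (S2). The limits of $k$ and $k'$ give (S3).

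Proposition \ref{global}(1) yields uniform deformations $\Psi^r_t$. In the original coordinates, $\Psi^r_t$ is supported over a subset of $\{\delta_X\le3r\}$, and $G_r=\Psi^r_1$ is a homeomorphism over $\{\delta_X<\eta r\}\cap\B_{3\rho/2}$. Here $\eta$ is independent of $r$. From now on we work over $\B_{3\rho/2}$.

\smallskip
\textit{Step 2: two scales.} Take $r$ as the unit of length, and write $G=G_r$. By uniformity there are functions $c(\sigma)>0$ and $\omega(\sigma)$, independent of $r$, with $\omega(\sigma)\to0$ as $\sigma\to0$ and with these properties:
\begin{itemize}
\item tracks of $\Psi^r_t$ that start where $\delta_Y\ge\sigma$ stay in $\{\delta_X\ge c(\sigma)\}$;
\item tracks that start where $\delta_Y\le2\sigma$ have diameter at most $\omega=\omega(\sigma)$ and stay in $\{\delta_X\le\omega\}$.
\end{itemize}
Let $\sigma$ be small, and let $\lambda$ be much smaller than $\sigma$, $\omega$ and $c(\sigma)$. Write $\tilde G=G_{\lambda r}$. Let $\chi$ increase linearly from $0$ to $1$ as $\delta_Y$ goes from $\sigma$ to $2\sigma$, and be constant otherwise. Define
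$$\Theta_t(y)=\begin{cases}\Psi^{\lambda r}_t(y),&\delta_Y(y)\le\sigma,\\ \Psi^r_{t\chi(y)}(y),&\delta_Y(y)\ge\sigma.\end{cases}$$
Both formulas give $\Psi(y)$ when $\delta_Y(y)=\sigma$. The end map $\Theta=\Theta_1$ equals $\tilde G$ over $\{\delta_X<\eta\lambda\}$ and equals $G$ over $\{\omega<\delta_X<\eta\}$. It is a homeomorphism over both sets.

Apply Lemma \ref{exact} to the deformed system over $\{\delta_X<\eta\}$. Use a piecewise linear function of $\delta_X$ that vanishes for $\delta_X\le\eta\lambda/4$ and for $\delta_X\ge3\omega$, and equals $1$ for $\eta\lambda/2\le\delta_X\le2\omega$. A nonconstant track of the new $k$ starts at a point $y$ with
$$\eta\lambda/4\le\delta_X(\Theta y)\le3\omega,$$
and consists of points of the original paths $k_t(y)$ and $\Phi\Theta_t(y)$.

These tracks have two properties. First, their diameters and their distances to $Y$ tend to $0$ with $\sigma$. Second, they stay in $\{\delta_Y\ge c_1\lambda\}$, where $c_1>0$ \emph{does not depend on $\sigma$ or $\lambda$}. For $\delta_Y(y)\ge\sigma$ this holds because $\lambda\le c(\sigma)$. For $\delta_Y(y)\le\sigma$ it follows from the two properties of the tracks at the scale $\lambda r$.

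Choose a positive $\kappa<\min(c(c_1),\eta/8,1/1000)$, and put
$$X^*=\{\delta_X\le\kappa\lambda\},\qquad Y^*=\tilde G^{-1}(X^*).$$
Then $Y^*\subset\{\delta_Y<c_1\lambda\}$, so the nonconstant tracks miss $Y^*$. Over a neighborhood of $X^*$ the map $\Theta$ is a homeomorphism, with exact inverse and stationary homotopy. Hence we have a system for the pair $X^*,Y^*$.

Identify the source with the target by $G$. All the maps become the identity where $\delta_X>3\omega$, apart from points on the short tracks above, and we extend them by the identity beyond $\{\delta_X<\eta\}$. The new systems, whose first map is $\Theta G^{-1}$, are $\varepsilon$-small with $\varepsilon\to0$ as $\sigma\to0$. Their defects lie in $\{\delta_X\le\omega\}$, and the complexity of $X^*$ is bounded independently of $\lambda$. We now fix $\sigma$, and then $\lambda$, so small that Proposition \ref{global}(2) applies with the above $\kappa$. We mark the cubes that meet $X\cap\B_\rho$. The collection is uniform as $r$ varies, since it is given by fixed formulas in uniform data.

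The proposition deforms $\Theta G^{-1}$ into a homeomorphism over $\B_{\rho/2}$. Let $u_r$ be its inverse. In the original coordinates, $u_r$ moves points by $O(r)$ and
\begin{equation}\label{match}
u_r=\id\ \text{ on }\{\delta_X\ge\kappa r/2\},\qquad G_r^{-1}u_r=G_{\lambda r}^{-1}\ \text{ on }\{\delta_X\le\kappa\lambda r\}.
\end{equation}

\smallskip
\textit{Step 3: all scales.} Let $r_l=\lambda^lr_0$, with $r_0$ small, and let $N_l=\{\delta_X\le\kappa r_l\}$. On a fixed small ball about $0$, define the embeddings
$$h_l=G_{r_0}^{-1}\,u_{r_0}u_{r_1}\cdots u_{r_l}.$$
They equal $f$ on $X$. By \eqref{match} and induction, $h_l=G_{r_{l+1}}^{-1}$ on $N_{l+1}$, and $h_{l'}=h_l$ outside $N_{l+1}$ for all $l'\ge l$. So the $h_l$ converge uniformly to an embedding $h$ that extends $f$. On $N_l$ we have
$$h=G_{r_l}^{-1}\,u_{r_l}u_{r_{l+1}}\cdots.$$
Each factor is uniform at its own scale, and the factors from $u_{r_{l'}}$ on move points by $O(r_{l'})$. Therefore the maps
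\begin{equation}\label{family}
x\mapsto\frac{h(p+r_lx)-f(p)}{r_l},\qquad x\in\B_\kappa,\quad p\in X\text{ near }0,\quad l\text{ large},
\end{equation}
are equicontinuous. Each of their limits is an infinite composition of the same form, and is an embedding for the same reason as $h$.

\smallskip
\textit{Step 4: approximation.} By the annulus theorem in dimension three \cite{Mo}, the restriction of $h$ to a smaller closed ball extends to a homeomorphism of $\R^3$ that is an isometry near infinity. Let $X_1$ be the intersection of $X$ with a still smaller closed ball, and let $Y_1=f(X_1)$.

For $x$ near $X_1$, use \eqref{family} with $p\in X_1$ nearest to $x$ and with $r_l\approx\delta_{X_1}(x)$. Since all limits are embeddings, we obtain $\delta_{Y_1}(hx)\approx\delta_{X_1}(x)$, together with uniform moduli of continuity for $h$ and $h^{-1}$ at this scale. Away from $X_1$ the same holds by compactness. So $h$ is solid on each of the finitely many components of $\R^3\setminus X_1$.

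Apply Theorem \ref{TV} on each component. We get a homeomorphism $F:\R^3\setminus X_1\to\R^3\setminus Y_1$ with $\delta_{Y_1}(Fx)\approx\delta_{X_1}(x)$. It is therefore locally bi-Lipschitz for the euclidean metric, with a uniform constant, and it extends continuously by $f$ to $X_1$. Splitting a segment at its first and last points in $X_1$, we see that $F$ is Lipschitz. The same argument applies to $F^{-1}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Normally Embedded Surface Germs}\label{sec:LNE}

\subsection{The Topological Criterion}

We say that a semialgebraic surface germ has \emph{isolated singularity} if its link is a disjoint union of circles.

\begin{theorem}\label{LNE}
Let $X\subset\R^3$ be an LNE semialgebraic surface germ with isolated singularity, and let $Y\subset\R^3$ be any closed germ. Then $X$ and $Y$ are ambient bi-Lipschitz equivalent if, and only if, there is an outer bi-Lipschitz map $f:X\to Y$ such that:
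\begin{enumerate}
\item[(T1)] in every blow-up, some homeomorphism of $\R^3$ takes $X_\infty$ to $Y_\infty$;
\item[(T2)] there is a homeomorphism $H$ of $(\R^3,0)$ with $\|H(x)-f(x)\|=o(\|x\|)$ on $X$, such that the maps $H(tx)/t$ and $H^{-1}(tx)/t$, for small $t>0$, are equicontinuous on the unit ball.
\end{enumerate}
If the link of $X$ is connected, then (T2) can be omitted.
\end{theorem}

Both conditions are necessary, since they hold when $H$ is an ambient equivalence and $f=H|_X$. Call a germ \emph{standard} if it is a finite union of round cones and rotated horns $H_\beta$, $\beta>1$, whose tangent cones meet only at $0$. Call a blow-up \emph{fine} if $r_i=o(\|x_i\|)$. In a fine blow-up of a standard germ, $X_\infty$ is a plane, a round cylinder or a line. After passing to a subsequence, every other blow-up is a translate of a limit of dilations about $0$.

\begin{proposition}\label{standard}
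Theorem \ref{LNE} holds for standard $X$.
\end{proposition}

\begin{proof}
We modify $f$ and construct a map $\Psi$ satisfying condition (c) of Theorem \ref{main}. Let $X_j$ be one of the cones or horns. Put $Y_j=f(X_j)$, $\delta=\delta_{Y_j}$ and $U_j=\{\delta(y)<c\|y\|\}$, where $c$ is small. We first define a map $\Psi_j$ on $U_j$.

\smallskip
\textit{Step 1: sides.} Complete the restriction of $f$ to a small disc of $X_j$ about $0$ to a map of $\Sp^2$, using a second disc that avoids $0$. Call a point near $0$ and outside $Y_j$ \emph{inner} if its winding number is odd, and \emph{outer} otherwise. Intersection numbers modulo $2$ are stable under uniform convergence. So, when a blow-up of $X_j$ is a plane or a cylinder, one of the two complementary domains of the blow-up of $Y_j$ is inner and the other is outer.

For a horn $H_\beta$ we take the second disc small. The sphere then contracts along the horn, and inner points satisfy $\delta(y)\lesssim\|y\|^\beta$. In a cylindrical blow-up, the closure of the inner domain thus lies within bounded distance of a bi-Lipschitz line and has at least two ends. By (T1) it is the solid cylinder.

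\smallskip
\textit{Step 2: cones.} Use a homogeneous bi-Lipschitz chart in which $X_j=\R^2\times\{0\}$. Put $\Psi_j=(\pi,\pm\delta)$, where $\pi$ is a Lipschitz extension of $f^{-1}|_{Y_j}$ with values in $\R^2$ and the sign depends on the side. In a fine blow-up the two complementary domains are contractible by (T1), and they are sent into the two half-spaces.

\smallskip
\textit{Step 3: an angle function for a horn.} Let $X_j=H_\beta$, with coordinates $(w,z)$. Extend $z\circ f^{-1}$ to a Lipschitz function $z(y)$. On $U_j$ we have $z\approx\|y\|$.

The inner domain of each cylindrical blow-up is nonempty and connected. By compactness, for every small $z$ there is an inner point within $O(z^\beta)$ of $f(z^\beta,z)$ at which $\delta\gtrsim z^\beta$. Also by compactness, the points for $z$ and $z+z^\beta$ are joined by a path of length $O(z^\beta)$ on which $\delta\gtrsim z^\beta$. Concatenation gives an inner path $\gamma$ ending at $0$.

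Limits of dilations of $Y_j$ are bi-Lipschitz rays, which do not separate spherical shells. So we obtain in the same way a path $\gamma'$ ending at $0$, of length $O(t)$ in each shell $t\le\|y\|\le2t$, on which $\delta\gtrsim\|y\|$. We choose $c$ small compared with this last constant.

Join the far ends of $\gamma$ and $\gamma'$. Let $\theta(y)\in\R/2\pi\Z$ be half the solid angle that the resulting closed curve subtends at $y$. By the Gauss formula, the degree of $\theta$ on a loop is its linking number with that curve. On $Y_j$ and on the outer points of $U_j$,
\begin{equation}\label{grad}
\|\nabla\theta(y)\|\lesssim\int_{\gamma\cup\gamma'}\frac{|dq|}{\|y-q\|^2}\lesssim\frac1{\delta+z^\beta}.
\end{equation}

If (T2) is assumed, we normalize $\theta$ as follows. Consider a region $c_1z\le|w|\le c_2z$, with $c_2$ small, whose image under $H$ contains the \emph{zone} $c\|y\|/2\le\delta\le c\|y\|$. Every limit of dilations of $H$ takes the axis of the horn onto the limit of $\gamma$. So $\theta\circ H$ has degree $\pm1$ on the parallels of this region, and we choose the sign of $\theta$ to make it $1$. Then $\theta\circ H-\arg w$ has a real lift. By equicontinuity, the lift is $u_1(z)+O(1)$ for a function with $|u_1'|\lesssim1/z$. Replace $\theta$ by $\theta-u_1(z(y))$. This preserves \eqref{grad}, and now $\theta-\arg w\circ H^{-1}$ has a bounded lift on the zone.

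\smallskip
\textit{Step 4: untwisting.} In a cylindrical blow-up, $\gamma$ runs through the solid cylinder from end to end. So $\theta\circ f$ has degree $\pm1$ on the parallels of $X_j$. Composing $f$ with a reflection of $X_j$ if necessary, we make this degree $1$. By \eqref{grad}, a real lift of $\theta\circ f-\arg w$ equals $u(z)+O(1)$, with $|u'|\lesssim z^{-\beta}$. The rotation $(w,z)\mapsto(e^{-iu(z)}w,z)$ is bi-Lipschitz on $X_j$. After composing $f$ with it, the lift is bounded. These changes affect neither (T1) nor (T2).

Regard the lift as a function on $Y_j$. Extend it to a bounded function $v$ on $U_j$ that has gradient $O(z^{-\beta})$ and vanishes for $\delta\ge z^\beta$. Then $\vartheta=\theta-v$ satisfies \eqref{grad} and equals $\arg w\circ f^{-1}$ on $Y_j$. Let $\hat w$ be a Lipschitz extension of $w\circ f^{-1}$ with $|\hat w|\le z^\beta$. Define
$$\Psi_j(y)=\begin{cases}\bigl((z^\beta+\delta)e^{i\vartheta},\,z\bigr),&y\text{ outer or in }Y_j,\\ \bigl(\max(0,1-\delta z^{-\beta})\,\hat w,\,z\bigr),&y\text{ inner}.\end{cases}$$
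This map extends $f^{-1}$ and is uniformly locally Lipschitz.

Every fine blow-up of $\Psi_j$ is a homotopy equivalence of the complements. It respects the sides. By (T1), each complementary domain is contractible, except the outside of a cylinder or of a line. Such a domain has the homotopy type of a circle that links $\gamma$ once, and $\vartheta$ has degree $\pm1$ on this circle.

\smallskip
\textit{Step 5: gluing.} Assume (T2). By equicontinuity, mollification gives a Lipschitz map $\Psi^0$ with $\|\Psi^0(y)-H^{-1}(y)\|\le\varepsilon\|y\|$, where $\varepsilon$ is as small as we wish. Put $\Psi=\Psi_j$ where $\delta_{Y_j}\le c\|y\|/2$, put $\Psi=\Psi^0$ outside the sets $U_j$, and interpolate across each zone.

For a cone, $H|_{X_j}$ and $f|_{X_j}$ are $o(\|x\|)$-close, so they define the same sides on the zone. We choose the sign in Step 2 accordingly and interpolate linearly in the chart. For a horn we interpolate linearly in $z$, $|w|$ and $\arg w$, using the bounded lift of Step 3. The resulting map is Lipschitz. If $c$ and then $\varepsilon$ are small, its values on the zones stay at distance $\gtrsim\|y\|$ from $X$.

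Fine blow-ups of $\Psi$ are those of the $\Psi_j$. In a limit of dilations, the same interpolations on the whole of each $U_j$ give a homotopy from $\Psi_\infty$ to $H_\infty^{-1}$, as maps between the complements. So (c) holds.

Finally, suppose that the link is connected and assume only (T1). For a cone, the formula of Step 2 defines $\Psi$ everywhere and all blow-ups of $X$ are planes in the chart. For a horn, use $\Psi_1$ inside the zone. Across the zone, keep the azimuth $\vartheta$, and change the polar angle linearly to $\pi$ and the norm linearly to $\|y\|$. Outside $U_1$ put $\Psi(y)=(0,-\|y\|)$. In a limit of dilations, $X_\infty$ is a ray and both complements are contractible by (T1). So (c) holds again.
\end{proof}

\begin{proposition}\label{model}
Every LNE semialgebraic surface germ $X\subset\R^3$ with isolated singularity is ambient bi-Lipschitz equivalent to a standard germ.
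\end{proposition}

\begin{proof}
By \cite{B}, the closure of each component of $X\setminus\{0\}$ is semialgebraically bi-Lipschitz equivalent to some $H_{\beta_j}$, for the length metrics. Since $X$ is LNE, these maps are outer bi-Lipschitz, and points of different components are at distance comparable to the sum of their norms. A semialgebraic bi-Lipschitz map has a homogeneous bi-Lipschitz derivative between the tangent cones. So the link of the tangent cone of $X$ is a disjoint union of circles (for $\beta_j=1$) and points (for $\beta_j>1$).

Choose a homeomorphism $h$ of $\Sp^2$ that takes a union of round circles and points onto this link. Let $X^0$ be the corresponding standard germ, with exponents $\beta_j$. The maps above give a semialgebraic outer equivalence $f:X^0\to X$. Composing with reflections, we may assume that on each circle the map induced by the derivative $d_0f$ is isotopic to $h$. After changing $h$ near the circles, the two are equal. Let $\varrho>0$ be a continuous extension of $\|d_0f\|$ to $\Sp^2$. Then $H(tv)=t\varrho(v)h(v)$ satisfies (T2). It also gives (T1) for limits of dilations.

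Consider a fine blow-up, with centers $y_i\in X$ and $y_i/\|y_i\|\to e$. Take a Whitney stratification of $X$ in which $\{0\}$ is a stratum. At points $p$ near $y_i$, the tangent space of the stratum contains a vector within $o(1)$ of $e$. Moving a nearest point of $X$ along its stratum, we see that $s\mapsto\delta_X(y\pm se)$ has upper right derivative at most $o(1)$, for $y$ near $y_i$. So the blow-up of $X$ is invariant under translation along $e$. It has the form $\R e\times\Gamma$, with $\Gamma\subset\R^2$ closed and semialgebraic.

This set is homeomorphic to a plane, a cylinder or a line. Accordingly, $\Gamma$ is homeomorphic to a line, a circle or a point, and (T1) follows from the planar Schoenflies theorem. Now apply Proposition \ref{standard}.
\end{proof}

Conditions (T1) and (T2) are invariant under ambient bi-Lipschitz changes of $X$. So Propositions \ref{standard} and \ref{model} prove Theorem \ref{LNE}. They also give the theorem of \cite{BM}. As in the classification by extended canonical trees in that paper, the two equivalences must match the components in the same way.

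\begin{corollary}[Birbrair, Medeiros]
Let $X,Y\subset\R^3$ be LNE semialgebraic surface germs with isolated singularity. Suppose that an outer bi-Lipschitz map and an ambient homeomorphism induce the same bijection between the components of $X\setminus\{0\}$ and of $Y\setminus\{0\}$. Then $X$ and $Y$ are ambient bi-Lipschitz equivalent.
\end{corollary}

\begin{proof}
The links are equivalent arrangements of circles in $\Sp^2$, and corresponding circles have the same exponent. The link of the tangent cone is obtained by collapsing an empty disc bounded by each circle of exponent greater than $1$. So the same germ $X^0$ can be used for $X$ and $Y$ in Proposition \ref{model}.
\end{proof}

\subsection{Counterexamples}

We show that no hypothesis of Theorem \ref{LNE} can be dropped. In the first two examples, $Y$ is LNE, smooth outside $0$, and both outer bi-Lipschitz equivalent and ambient topologically equivalent to $X$. So the theorem of \cite{BM} is false for general smooth surfaces.

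\begin{example}[Knotting]
This is an analogue in $\R^3$ of the microknots of \cite{BDMS}. At each small height $2^{-l}$ of the positive $z$-axis, tie a copy of a fixed smooth trefoil, of size $4^{-l}$. Let $Y$ be the boundary of the tube of radius $\|y\|^3$ about the resulting curve. It is outer equivalent to $X=H_3$, and (T2) holds with $H=\id$. The light bulb trick, applied in each spherical shell, shows that $Y$ is ambient topologically equivalent to $X$. But a blow-up at the scales $4^{-l}$ is a knotted line, so $Y$ is not ambient bi-Lipschitz equivalent to $X$.
\end{example}

\begin{example}[Braiding]
Let $X$ be a standard union of four horns $H_2$, two near the north pole and two near the south pole. Let $R$ rotate each point $x$ about the vertical axis by the angle $\chi\log\|x\|$. Here $\chi$ is a smooth function of the latitude, equal to $1$ near the northern horns and to $0$ near the southern ones. Put $Y=R(X)$. Then $R|_X$ is outer bi-Lipschitz and satisfies (T1).

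Every loop in the exterior of $X$ is homotopic, for every small $t$, to a loop of length $O(t)$ at distance $\approx t$ from $0$ and from $X$. This property is invariant under ambient bi-Lipschitz maps, and it fails for $Y$. Indeed, take a curve surrounding one northern and one southern horn. On the sphere of radius $e^{-2\pi l}$, its class is its image under the $l$-th power of a Dehn twist about the equator. These classes in the four-punctured sphere are all different, whereas loops with the above bounds represent only finitely many.
\end{example}

\begin{example}[Twisting]
Let $X=\{(x,0,z)\mid 0\le x\le z^3\}$, an LNE H\"older triangle. Let $f$ rotate each point about the $z$-axis by the angle $1/z$, and put $Y=f(X)$. Then $f$ is outer bi-Lipschitz, $X_\infty$ and $Y_\infty$ are congruent in every blow-up, and (T2) holds with $H=\id$.

Suppose that $F$ is an ambient equivalence. The map $(x,y,z)\mapsto(z^3-x,y,z)$ exchanges the boundary arcs of $X$, so we may assume that $F$ preserves the positive $z$-axis. Fix a large $K$, and consider the other boundary arc between the heights $t$ and $Kt$. In the complement of the axis, it is homotopic with fixed ends to a path that moves out to distance $\varepsilon t$ from the axis, goes up and comes back. The quasihyperbolic length of this path is $O(\log(1/t))$. So the image of the arc under $F$ winds $O(\log(1/t))$ times about the axis. But that image is a piece of the twisted boundary arc of $Y$, and it winds $\gtrsim1/t$ times, a contradiction.

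The same argument applies to the union of two horns of radius $z^4$ about the boundary arcs of $X$. That germ has isolated singularity but is not LNE.
\end{example}

The last example also shows that the Lipschitz map $\Psi$ in Theorem \ref{main} cannot be replaced by conditions on the sets $X_\infty$ and $Y_\infty$ alone.

\end{document}
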